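\documentclass[pra,aps]{revtex4}
\usepackage{amsmath}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Gx}{\widetilde{G}}
\newcommand{\Kx}{\widetilde{K}}
\newcommand{\Ep}{{\cal E}}

\begin{document}

\title{All-order quantum theory of the degenerate $\chi^{(3)}$
twin-beam state and its Hong-Ou-Mandel dip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We extend the theory of the 50/50 Sagnac-loop source of identical
photons~\cite{Splitter} to all orders in the pump power. Chen, Lee
and Kumar~\cite{CLK} treated this source to first order and found
that the symmetry of its two-photon amplitude gives a Hong-Ou-Mandel
(HOM) dip~\cite{Hong} of 100\% visibility. Here we keep multiple
pairs, Raman scattering, single-pump four-wave mixing (FWM) and loss,
and prove two inequalities. The first, Eq.~(\ref{bracket}), bounds
the exchange asymmetry of the state from both sides in terms of the
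accidental-subtracted visibility. The second, Eq.~(\ref{frontier}),
gives the highest raw visibility that any twin-beam source can reach
at a given coincidence rate. Both hold for any gain, spectrum, number
of modes and noise level, and both cover down-conversion as well.
Existing all-order theories, discussed below, compute the dip of a
specified source; to our knowledge neither inequality was known.
Throughout, the pump is classical, the beam splitter (BS) is
balanced, and the two detectors are on-off counters of equal
efficiency that integrate over the pulse.

Consider first one pass through the fiber. We write the envelope at
the signal/idler central frequency $\Omega$ as
$\Ep+\sqrt{\hbar\Omega}\,u$. The classical two-color pump $\Ep(z,t)$
is assumed to have no component in the passband of the signal/idler
filters, and $u(z,t)$ is the quantum fluctuation. Linearizing the
quantum propagation equation~\cite{Boivin,Drummond} gives
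\begin{equation}
\partial_z u={\cal L}u+i\gamma\,(h_R*|\Ep|^2)\,u
+i\gamma\,\Ep\,\big[h_R*(\Ep^*u+\Ep u^\dag)\big]
+i\Ep\,\hat r+\hat l\,.\label{prop}
\end{equation}
Here ${\cal L}$ contains the attenuation and all orders of
dispersion, $\gamma$ is the nonlinear coefficient, and $h_R$ is the
electronic plus Raman response. The Hermitian phonon noise $\hat r$
is thermal, and the loss noise $\hat l$ is in vacuum.
Equation~(\ref{prop}) is linear and its inputs are zero-mean
Gaussian. The filtered output modes $c_j$ are therefore in a
zero-mean Gaussian state, fixed by
\begin{equation}
N_{jk}=\av{c_k^\dag c_j}\,,\qquad M_{jk}=\av{c_jc_k}=M_{kj}\,.
\end{equation}

At the 50/50 setting of the loop, the pump of the opposite pass
returns with a relative phase $\pi/2$. We neglect backscattering and
the brief crossing of the pulses, so that the two passes are
independent. The substitution $(\Ep,u,\hat l)\to i(\Ep,u,\hat l)$
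preserves Eq.~(\ref{prop}) and the input statistics, so the output
modes $d_j$ of the opposite pass have moments $N$ and $-M$. The loop
emits the signal $a=(c+d)/\sqrt2$ and the idler $b=(c-d)/\sqrt2$,
which satisfy
\begin{equation}
\av{a_ja_k}=\av{b_jb_k}=\av{a_j^\dag b_k}=0\,.\label{twin}
\end{equation}

We call any zero-mean Gaussian state of finite mean photon number
that obeys Eq.~(\ref{twin}) a {\em twin-beam state}. The class
contains the output of type-II down-conversion. It is closed under
separate filtering, loss, delay and addition of thermal noise in the
two arms, and the mode index may include space and polarization. Let
$(N_s)_{jk}=\av{a_k^\dag a_j}$, $(N_i)_{jk}=\av{b_k^\dag b_j}$ and
$M_{jk}=\av{a_jb_k}$. A twin-beam state and its image under
$a\leftrightarrow b$ are described by the Hermitian matrices
\begin{equation}
G=\begin{pmatrix}N_s&M\\ M^\dag&N_i^*\end{pmatrix},\qquad
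\Gx=\begin{pmatrix}N_i&M^T\\ M^*&N_s^*\end{pmatrix}=JG^*J\,,\qquad
J=\begin{pmatrix}0&1\\ 1&0\end{pmatrix},\label{Gdef}
\end{equation}
which have the same spectrum. For the Sagnac source with identical
filters we have $N_s=N_i=N$ and $M=M^T$. Thus $G=\Gx$ holds at every
pump power, with all the processes in Eq.~(\ref{prop}) included.

The uncertainty principle restricts $G$. For the column
$x=(a,b^\dag)$, the matrices $\av{x_jx_k^\dag}$ and
$\av{x_k^\dag x_j}$ are positive semidefinite. They equal
$G+{\rm diag}(1,0)$ and $G+{\rm diag}(0,1)$, so
\begin{equation}
1+2G\geq\pm E\,,\qquad E={\rm diag}(1,-1)\,.\label{uncert}
\end{equation}
In particular $G\geq-1/2$, and the Hermitian matrix
\begin{equation}
K\equiv G\,(2+G)^{-1}
=\begin{pmatrix}\rho_s&F\\ F^\dag&\rho_i^*\end{pmatrix}\label{Kdef}
\end{equation}
has its eigenvalues in $[-1/3,1)$. To interpret its blocks, attenuate
both beams by one half. The Husimi function at $w=(\alpha,\beta^*)$
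is then proportional to
$\exp[-w^\dag(1+G/2)^{-1}w]=e^{-|w|^2}\exp(w^\dag Kw)$. Expanding the
last factor shows that the attenuated state $\rho$ has
$F_{jk}=\langle1_j,1_k|\rho|0\rangle/\langle0|\rho|0\rangle$. Hence
$F$ is an all-order two-photon amplitude. In the same normalization,
$\rho_s$ and $\rho_i$ are the density matrices of lone signal and
idler photons.

We can now turn to the HOM experiment. From here on, $G$ describes
the light arriving at the BS, with the detector efficiency included
as a loss, and we exclude the vacuum $G=0$. We do the algebra with
$n$ modes per beam, which loses no generality.\footnote{In the
continuum, $N_s$ and $N_i$ have finite trace, and $M$ is
Hilbert-Schmidt because Eq.~(\ref{uncert}) gives
$MM^\dag\leq(1+\tr N_i)N_s$. Keep the first $n$ modes of a real
orthonormal basis, the same at both BS inputs, and let $n\to\infty$.
The vacuum probabilities converge monotonically, and their limits are
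positive since $\det(1+G)\leq e^{\tr G}$. The truncated $G$, and with
it $K$, converges in Hilbert-Schmidt norm. Determinants of the form
$\det(1-KK')$ therefore converge to Fredholm determinants, and the
identities and bounds for the count rates pass to the limit.} Let
$Z_1$, $Z_2$ and $Z$ be the probabilities that detector 1, detector
2, and both detectors stay silent. The raw and the
accidental-subtracted coincidence probabilities per pulse are
\begin{equation}
R_c=1-Z_1-Z_2+Z\,,\qquad
R_t=R_c-(1-Z_1)(1-Z_2)=Z-Z_1Z_2\,.
\end{equation}

A zero-mean Gaussian field with moments $N_e$ and $M_e$ is empty with
probability $\det(1+\Gamma)^{-1/2}$, where $\Gamma$ has block rows
$(N_e,M_e)$ and $(M_e^*,N_e^*)$~\cite{Quesada}. For the two beams
together, $\Gamma$ is a rearrangement of $G\oplus G^*$. The BS
outputs $(a\pm e^{i\theta}b)/\sqrt2$ have $N_e=(N_s+N_i)/2$ and
$M_e=\pm e^{i\theta}(M+M^T)/2$, and the phase of $M_e$ cancels in the
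determinant. Therefore
\begin{equation}
Z=\det(1+G)^{-1}\,,\qquad
Z_1=Z_2=\det\Big(1+\frac{G+\Gx}{2}\Big)^{-1/2}.\label{vac}
\end{equation}
Such determinants are the established tool for evaluating the dip of
a given multimode source~\cite{Takeoka,Thomas,Luo}; related all-order
treatments are given in Refs.~\cite{Kranias,Bezerra}. To obtain
statements about all sources at once, we use the factorization
\begin{equation}
1+\frac{G+\Gx}{2}=\Big(1+\frac G2\Big)\,(1-K\Kx)\,
\Big(1+\frac{\Gx}{2}\Big)\,,\qquad \Kx=JK^*J\,,\label{factor}
\end{equation}
which is verified by multiplying out.

A further delay $\tau$ multiplies the idler component at frequency
$\Omega+\nu$ by $e^{i\nu\tau}$, apart from a constant phase absorbed
in $\theta$. It conjugates $K$ by ${\rm diag}(1,e^{-i\nu\tau})$ and
$\Kx$ by ${\rm diag}(e^{i\nu\tau},1)$, and it leaves $Z$ unchanged.
Writing $U_\tau$ for multiplication by $e^{i\nu\tau}$ in both blocks,
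we obtain
\begin{equation}
R_c(\tau)=1+Z-\frac{2Z_\infty}
{\sqrt{\det(1-KU_\tau\Kx U_\tau^\dag)}}\,,\qquad
Z_\infty=\det(1+G/2)^{-1}.\label{dip}
\end{equation}
By the Riemann-Lebesgue lemma every matrix element of $U_\tau$
vanishes as $\tau\to\infty$. Approximating $K$ and $\Kx$ by
finite-rank operators then shows that $KU_\tau\Kx\to0$ in trace norm,
so the baseline is $R_c(\infty)=1+Z-2Z_\infty$. For a weak noiseless
source, Eq.~(\ref{dip}) reduces at order $M^2$ to
\begin{equation}
R_c(\tau)\simeq\frac12\int d\nu_s\int d\nu_i\,
\Big[|M(\nu_s,\nu_i)|^2-M(\nu_s,\nu_i)\,M^*(\nu_i,\nu_s)\,
e^{i(\nu_i-\nu_s)\tau}\Big]\,.\label{lowgain}
\end{equation}
This is the result of Refs.~\cite{Grice97,CLK}, up to the sign
convention for $\tau$. Beyond this order we must distinguish the raw
visibility $V_c=1-R_c/R_c(\infty)$ from the subtracted visibility
$V_t=1-R_t/R_t(\infty)$.

We first determine what $V_t$ measures. With $\|\cdot\|$ the
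Hilbert-Schmidt norm, define the exchange asymmetry of the state as
\begin{equation}
\epsilon\equiv\frac{\|K-\Kx\|^2}{2\|K\|^2}
=1-\frac{\tr K\Kx}{\tr K^2}
=\frac{\|F-F^T\|^2+\|\rho_s-\rho_i\|^2}
{2\|F\|^2+\|\rho_s\|^2+\|\rho_i\|^2}\,.\label{eps}
\end{equation}
In the limit of Eq.~(\ref{lowgain}), $1-\epsilon$ is the usual
two-photon visibility. We also introduce the measured quantity
$D=\ln[Z/(Z_1Z_2)]$ and its value $D_\infty$ at large delay. Since
$1-K^2=(1+G)(1+G/2)^{-2}$, Eqs.~(\ref{vac}) and (\ref{factor}) give
\begin{equation}
e^{D}=\frac{\det(1-K\Kx)}{\det(1-K^2)}\,,\qquad
e^{-D_\infty}=\det(1-K^2)\,,\qquad
1-V_t=\frac{1-e^{-D}}{1-e^{-D_\infty}}\,.\label{Ddef}
\end{equation}

The link between $D$ and $\epsilon$ is Hua's matrix
identity~\cite{Hua},
\begin{equation}
(1-K\Kx)(1-\Kx^2)^{-1}(1-\Kx K)
=1-K^2+(K-\Kx)(1-\Kx^2)^{-1}(K-\Kx)\,,
\end{equation}
which can be checked by expanding both sides. We take its determinant
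and use $\det(1-\Kx^2)=\det(1-K^2)$ to find
\begin{equation}
e^{2D}=\det(1+YY^\dag)\,,\qquad
Y=(1-K^2)^{-1/2}(K-\Kx)(1-\Kx^2)^{-1/2}\,.
\end{equation}
In particular $D\geq0$. If $1-e^{-s}$ denotes the largest eigenvalue
of $K^2$, then $0\leq s\leq D_\infty$ and
\begin{equation}
2D\leq\|Y\|^2\leq e^{2D}-1\,,\qquad
2\epsilon\|K\|^2\leq\|Y\|^2\leq2\epsilon\,e^{2s}\|K\|^2\,.
\label{Ybounds}
\end{equation}

For an upper bound on $\epsilon$, note that
$\|K\|^2\geq1-\det(1-K^2)$. Equation~(\ref{Ybounds}) then yields
\begin{equation}
2\epsilon\,(1-e^{-D_\infty})\leq e^{2D}-1\leq2e^{2D}(1-e^{-D})\,.
\end{equation}
For a lower bound, apply $k\leq-\ln(1-k)$ to every eigenvalue $k$ of
$K^2$ except the largest. This gives
$\|K\|^2\leq1-e^{-s}+D_\infty-s$, and so
\begin{equation}
1-e^{-D}\leq D\leq\epsilon\,e^{2s}(1-e^{-s}+D_\infty-s)
\leq\epsilon\,e^{2D_\infty}(1-e^{-D_\infty})\,.
\end{equation}
The last step holds because the coefficient of $\epsilon$ has the
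$s$-derivative $e^{2s}[1-e^{-s}+2(D_\infty-s)]\geq0$. Combining the
two bounds with Eq.~(\ref{Ddef}), we reach our first result:
{\em every twin-beam state satisfies}
\begin{equation}
e^{-2D_\infty}\,(1-V_t)\;\leq\;\epsilon\;\leq\;e^{2D}\,(1-V_t)\,.
\label{bracket}
\end{equation}
{\em In particular, $V_t=100\%$ if and only if $M=M^T$ and
$N_s=N_i$.}

The outer members of Eq.~(\ref{bracket}) contain only the singles and
coincidence probabilities at two delays. No model of the source and
no extrapolation to zero pump power is needed. For example, if
$R_t(\infty)/Z=10^{-3}$ and $V_t\geq0$, then $1-V_t$ equals
$\epsilon$ to a relative accuracy of about 0.2\%, however large the
accidental background is. That a mode-matched two-mode squeezed
vacuum gives uncorrelated BS outputs is well known. Schlue
{\it et al.}~\cite{Schlue} verified it by photon counting and
proposed the residual correlation as a figure of merit.
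Equation~(\ref{bracket}) supplies a quantitative converse for
multimode mixed states. It also avoids the parity detection used in
the general interferometric measurement of the exchange
operator~\cite{Daley}.

The shape of the subtracted dip is constrained as well. Let $G=\Gx$,
put $G_\tau=U_\tau GU_\tau^\dag$, and let $p_\tau$ be the circular
complex Gaussian density with covariance $1+G_\tau$. A Gaussian
integration, followed by the factorization of Eq.~(\ref{factor}),
gives
\begin{equation}
\int\sqrt{p_\tau\,p_{\tau'}}
=\frac{\sqrt{\det(1+G_\tau)\det(1+G_{\tau'})}}
{\det[1+(G_\tau+G_{\tau'})/2]}=e^{-D(\tau-\tau')}\,.
\end{equation}
Thus $e^{-D(\tau)}$ is a continuous, even, positive-definite
function. By Bochner's theorem it is the Fourier transform of a
probability measure, whose weight at zero frequency is the limit
$e^{-D_\infty}$. Since $R_t=Z(1-e^{-D})$, it follows that
\begin{equation}
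R_t(\tau)=R_t(\infty)\int(1-\cos\omega\tau)\,d\mu(\omega)
\end{equation}
for a probability measure $\mu$. The first-order Fourier form of the
dip~\cite{CLK} therefore survives at every gain and for every filter
shape, with $\mu$ replacing the distribution of $\nu_i-\nu_s$.

We next ask how large the raw visibility can be. Write $G=\eta G_0$,
where $0<\eta\leq1$ is the detector efficiency and $G_0$ is an
arbitrary twin-beam matrix, and put $y=\sqrt Z$. Because $D\geq0$, we
have $Z_1=Z_2\leq y$, and so at every delay
\begin{equation}
R_c\geq(1-y)^2\,.\label{floor}
\end{equation}
It remains to bound the baseline in terms of $y$.

By Eq.~(\ref{uncert}), $S=1+2G_0$ satisfies $S\pm E\geq0$. It is
positive definite, since a null vector of $S$ would be annihilated by
both $S\pm E$ and hence by $E$. The Hermitian matrix
$S^{-1/2}ES^{-1/2}$ lies between $-1$ and $1$. Its square is then at
most $1$, which means $ES^{-1}E\leq S$. Comparing ordered
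eigenvalues, we see that the $j$th largest and the $j$th smallest
eigenvalue of $S$ have a product of at least one. The $2n$
eigenvalues of $G_0$ thus form $n$ pairs $(\lambda_j,\lambda_j')$
with
\begin{equation}
\delta_j\equiv\lambda_j+\lambda_j'+2\lambda_j\lambda_j'\geq0\,,
\qquad \lambda_j+\lambda_j'\geq0\,,
\end{equation}
where the second relation follows from the inequality of arithmetic
and geometric means.

Each pair contributes to $1/Z$ and to $1/Z_\infty$ the respective
factors
\begin{align}
(1+\eta\lambda_j)(1+\eta\lambda_j')&=1+x_j\,,&
x_j&=\eta\Big(1-\frac\eta2\Big)(\lambda_j+\lambda_j')
+\frac{\eta^2\delta_j}{2}\geq0\,,\nonumber\\
\Big(1+\frac{\eta\lambda_j}{2}\Big)
\Big(1+\frac{\eta\lambda_j'}{2}\Big)
&=1+\kappa x_j-\frac{\eta^2\delta_j}{8-4\eta}\,,&
\kappa&=\frac{4-\eta}{8-4\eta}\,.
\end{align}
Here $1/2<\kappa\leq3/4$. Expanding the product over $j$ and using
$\kappa^m\leq\kappa$ for $m\geq1$, we find
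\begin{equation}
\frac1{Z_\infty}\leq\prod_j(1+\kappa x_j)
\leq1+\kappa\Big[\prod_j(1+x_j)-1\Big]=\frac{q}{y^2}\,,\qquad
q\equiv\kappa+(1-\kappa)y^2\,.\label{product}
\end{equation}
The baseline therefore obeys $R_c(\infty)\leq g(y)\equiv
1+y^2-2y^2/q$. The derivative $g'(y)=-2y(2\kappa-q^2)/q^2$ is
negative, and Eq.~(\ref{floor}) gives $y\geq1-\sqrt{R_c}$. Hence
$R_c(\infty)\leq g(1-\sqrt{R_c})$, or explicitly
\begin{equation}
R_c(\infty)\leq\Psi_\eta(R_c)\equiv
\frac{v\,[2\eta+(4-3\eta)v]}{8-4\eta-(4-3\eta)v}\,,\qquad
v=2\sqrt{R_c}-R_c\,.\label{frontier}
\end{equation}

This bound is attained. A mode-matched two-mode squeezed vacuum with
$\bar n$ photons per beam has $D=0$ and a single nonzero pair of
eigenvalues, $\bar n\pm\sqrt{\bar n(\bar n+1)}$, for which
$\delta=0$. Equations~(\ref{floor}) and (\ref{product}) are then
equalities, and varying $\bar n$ traces out the whole curve.

A real pump fluctuates from pulse to pulse and produces a mixture of
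twin-beam states, which is in general not Gaussian. Both coincidence
probabilities are linear in the state, so Jensen's inequality extends
Eq.~(\ref{frontier}) to all mixtures if $\Psi_\eta$ is concave. With
$y=1-\sqrt{R_c}$ as the variable, we have
\begin{equation}
\Psi_\eta'=\frac{y\,(2\kappa-q^2)}{(1-y)\,q^2}\,,\qquad
\frac{d\ln\Psi_\eta'}{dy}=\frac{1}{y(1-y)}
-\frac{8\kappa(1-\kappa)\,y}{q\,(2\kappa-q^2)}\,,
\end{equation}
and concavity means that the second expression is non-negative. At
fixed $y$, both $q$ and $2\kappa-q^2$ are non-decreasing in $\kappa$,
so they may be bounded by their values at $\kappa=1/2$. Using
$1+y^2\geq2y$, $1+y\geq2\sqrt y$ and $3+y^2\geq4\sqrt y$, we get
\begin{equation}
q\,(2\kappa-q^2)\geq\frac{(1-y)(1+y)(1+y^2)(3+y^2)}{8}
\geq2y^2(1-y)\geq8\kappa(1-\kappa)\,y^2(1-y)\,,
\end{equation}
as required. This establishes our second result: {\em among all
twin-beam states and their mixtures with a given baseline
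$0<R_c(\infty)<1$, the largest raw visibility is exactly}
\begin{equation}
V_c^{\max}=1-\frac{\Psi_\eta^{-1}[R_c(\infty)]}{R_c(\infty)}
=1-\Big(\frac{2-\eta}{\eta}\Big)^2R_c(\infty)
+O\big[R_c(\infty)^2\big]\,.\label{Vmax}
\end{equation}

No choice of dispersion, pump shape or filters can exceed
Eq.~(\ref{Vmax}). Even with perfect detectors, a raw visibility of
99\% limits the baseline to about $1.02\times10^{-2}$ coincidences
per pulse. An emitter of single identical pairs has $R_c=0$ and
violates the bound at any rate. Since loss can be absorbed into
$G_0$, a violation of the $\eta=1$ bound rules out every mixture of
twin-beam states without an absolute calibration of the detectors.

The visibility of a two-mode squeezed vacuum was calculated by
Sekatski {\it et al.}~\cite{Sekatski} and by Takeoka
{\it et al.}~\cite{Takeoka}; what is new here is its optimality. The
closest extremal result is that of Lachman and Filip~\cite{Lachman},
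for a layout in which the beams are split separately and do not
interfere. They support the optimality of the same state numerically
and prove it in the weak-emission limit. Their comparison class
includes displaced Gaussian states, which ours does not. The idea of
comparing vacuum probabilities before and after attenuation, as in
Eq.~(\ref{product}), appears in Ref.~\cite{Fiurasek}, where the bound
runs in the opposite direction.

To see where the fiber source stands, we solve Eq.~(\ref{prop}) for a
lossless, dispersionless fiber of length $L$ with an instantaneous
response. As in Ref.~\cite{CLK}, the two pumps are Gaussian, with
peak power $P_p$, bandwidth $\sigma_p$ and frequency separation
$\Delta$, so that
$\Ep(0,t)=2\sqrt{P_p}\,e^{-\sigma_p^2t^2/2}\cos(t\Delta/2)$. The
standard linearized Kerr solution~\cite{Shirasaki} is
\begin{equation}
u(L,t)=e^{i\Phi}\big[(1+i\Phi)\,u(0,t)+i\Phi\,u^\dag(0,t)\big]\,,
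\qquad\Phi=2\phi(t)\,[1+\cos(t\Delta)]\,,
\end{equation}
where $\phi(t)=\phi_0e^{-\sigma_p^2t^2}$ and $\phi_0=\gamma P_pL$.
Before filtering, $N$ and $M$ are multiplication by $\Phi^2$ and by
$e^{2i\Phi}(i\Phi-\Phi^2)$. A filter much narrower than $\Delta$
keeps only their averages over the beat period. These follow by
differentiating
$\overline{e^{i\zeta\Phi}}=e^{2i\zeta\phi}J_0(2\zeta\phi)$ with
respect to $\zeta$, and are
\begin{equation}
n(t)=6\phi^2\,,\qquad
m(t)=\phi\,e^{4i\phi}\big[(2i-8\phi)J_0(4\phi)
-(1+8i\phi)J_1(4\phi)\big]\,.
\end{equation}
Bessel functions of this kind are familiar from FWM
cascades~\cite{McKinstrie}. Since
$|m|^2=4\phi^2(1+\phi^2+4\phi^4+\cdots)$, only two thirds of the
photons belong to degenerate pairs at low gain. The rest come from
single-pump FWM.

For the amplitude filter $e^{-\nu^2/2\sigma_0^2}$, put
$h(t)=\sigma_0e^{-\sigma_0^2t^2/4}/(2\sqrt\pi)$. Before detection
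loss, the photon number per beam is $\bar n=h(0)\int n\,dt$, and
$\|M\|^2=\iint m(t)\,m^*(t')\,h(t-t')^2\,dt\,dt'$. The same integral
with $n$ in place of $m$ gives $\|N\|^2$. For $\eta\ll1$ we have
$R_c(0)\simeq\eta^2\bar n^2$ and
$R_t(\infty)\simeq\eta^2\|G_0\|^2/4$, so that
\begin{equation}
V_c\simeq\frac{\|M\|^2+\|N\|^2}{\|M\|^2+\|N\|^2+2\bar n^2}\,.
\end{equation}
The parameters listed in Ref.~\cite{CLK} are $L=300$\,m,
$\gamma=1.8\times10^{-3}\,{\rm W^{-1}m^{-1}}$, $P_p=0.36$\,W and
$\sigma_0=\sigma_p$. They give $\phi_0=0.194$ and
$|m|^2<4.2\,\phi^2$. The Gaussian integrals yield
$\bar n=3\phi_0^2/\sqrt2=0.080$, $\|N\|^2=9\phi_0^4/\sqrt6=0.0052$
and $\|M\|^2<4.2\,\phi_0^2/(4\sqrt2)=0.028$, whence
$V_c\lesssim0.72$. This number is only an estimate, because it omits
Raman scattering and a dispersive phase mismatch of about 0.5\,rad.
It suggests that, at the listed power, the measured visibility of
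94.3\% should be read as $V_t$.

On that reading, our results narrow the possible causes of the 5.7\%
deficit discussed in Ref.~\cite{CLK}. Raman photons, single-pump FWM
photons and multiple pairs all preserve $G=\Gx$, so they lower $V_c$
but leave $V_t$ at exactly 100\%. Independent dark counts multiply
$R_t$ by a constant and do not affect $V_t$ either. An unbalanced BS,
a misaligned loop and pump fluctuations lie outside the assumptions
of Eq.~(\ref{bracket}) and remain possible causes. Unequal filters
and spatial mismatch are covered by it, through $\epsilon$. In
particular, let the two beams of a symmetric source occupy transverse
modes with overlap $\xi$. Then $\tr K\Kx$ is multiplied by $|\xi|^2$
while $\tr K^2$ is unchanged, so $\epsilon=1-|\xi|^2$ at every gain
and efficiency. The identification of the visibility with the spatial
overlap, made in Ref.~\cite{CLK} for a single pair, therefore holds
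for $V_t$ to all orders, within the measured factors in
Eq.~(\ref{bracket}).

\end{document}
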